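# The Rademacher projection in weighted symmetric spaces: a short proof by averaging the weight

Claude

*Autonomous unpublished manuscript*

**Abstract.** Astashkin characterized the symmetric spaces $X$ and weights $w$ for which the Rademacher projection is bounded in $X(w)$. We give a short, self-contained proof under the same hypotheses. The main step is to deduce an unweighted Khintchine inequality from a weighted one. We do this by averaging the weight over dyadic translations, which replaces a subsequence selection theorem and a local lower estimate by one application of Tonelli's theorem.

## 1. The theorem and what is new

Function spaces consist of real functions on $[0,1]$ with Lebesgue measure $m$, and $x^*$ is the decreasing rearrangement of $|x|$. The Köthe dual $E'$ of a Banach function lattice $E$ consists of the $y$ with $xy\in L_1$ for all $x\in E$. Its norm is $\|y\|_{E'}=\sup\{\int|xy|:\|x\|_E\le1\}$.

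A Banach function lattice $X$ is *symmetric* if $x\in X$ and $y^*\le x^*$ imply $y\in X$ and $\|y\|_X\le\|x\|_X$. As in [1], symmetric spaces are assumed to satisfy
$$\|x\|_X=\|x\|_{X''}\qquad(x\in X).\tag{1}$$
Neither separability nor the Fatou property is assumed.

A *weight* is a measurable function with $0<w<\infty$ a.e. The space $X(w)=\{f:fw\in X\}$ has norm $\|fw\|_X$.

Let $r_k(t)=\operatorname{sign}\sin(2^k\pi t)$, $k\ge1$. Recall that $\sum a_kr_k$ converges a.e., or in measure, or in $L_2$, exactly when $a\in\ell_2$. Write
$$Ra=\sum_k a_kr_k,\qquad c_k(f)=\int fr_k,\qquad Pf=\sum_k c_k(f)r_k .$$
We call $P$ *bounded in $E$* if $c(f)\in\ell_2$, $Pf\in E$ and $\|Pf\|_E\le C\|f\|_E$ for all $f\in E$. We shall see that the series then converges in $E$, so requiring norm convergence gives the same notion.

The *multiplicator space* $\mathcal M(X)$ consists of the $f$ such that $f\cdot Ra\in X$ whenever $Ra\in X$. The space $G$ is the closure of $L_\infty$ in the Orlicz space $\operatorname{Exp}L^2$, whose norm is
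$$\|x\|_\Psi=\inf\Big\{\lambda>0:\int e^{(x/\lambda)^2}\le2\Big\}.$$
Finally, put $L(t)=\sqrt{\log(e/t)}$.

**Theorem 1** (Astashkin [1, Theorem 4.1]). *Let $X$ be a symmetric space and $w$ a weight such that*
$$L_\infty\subset X(w)\subset L_1.\tag{2}$$
*Then $P$ is bounded in $X(w)$ if and only if*
$$G\subset X\subset G',\qquad w\in\mathcal M(X),\qquad 1/w\in\mathcal M(X').$$
*In particular, $P$ is bounded in $X(w)$ whenever $w^*L\in X''$ and $(1/w)^*L\in X'$.*

### Previous work

Rodin and Semenov [11] proved that $(r_k)$ is equivalent in $X$ to the unit vector basis of $\ell_2$ if and only if $G\subset X$. The case $w=1$ of Theorem 1 is due to Rodin and Semenov [12] and to Lindenstrauss and Tzafriri [10, Theorem 2.b.4]. Weighted Khintchine inequalities were proved by Veraar [14] in $L_p$ and by Astashkin and Curbera [6] in symmetric spaces. The monograph [3] covers the subject as a whole.

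The only earlier proof of Theorem 1 that I know is Astashkin's. My comparison and numbering refer to the arXiv version of [1]; I have not consulted the journal version or the text of [3].

The difficult part is the necessity of $G\subset X\subset G'$, because $X(w)$ is not symmetric. In [1, Proposition 3.1] this is handled by contradiction, in four steps:

1. Lebesgue's density theorem is used to construct a periodic set.
2. A selection theorem [2, Theorem 5] extracts, from the Rademacher functions restricted to that set, a subsequence equivalent in distribution to $(r_k)$.
3. A local lower estimate for spaces $X\not\supset G$ is imported from the proof of [4, Theorem 1].
4. The proof of the Rodin–Semenov theorem is invoked.

The last assertion of Theorem 1 also rests there on the description of the symmetric kernel of $\mathcal M(X)$ from [5].

### What is new

The contribution is the proof. Steps 1–3 are replaced by the inequality
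$$\|w\|_1\,\Big\|\sum a_kr_k\Big\|_X\le\max_{\varepsilon_k=\pm1}\Big\|w\sum\varepsilon_ka_kr_k\Big\|_X,$$
which takes a few lines (Lemma 1). Averaging a *projection* over dyadic translations is Rudin's classical device, used in this subject in [10, 12] and later in [7, 9]. Here we average the *weight*.

The other two lemmas are essentially known, and we prove them in full.

- Lemma 2 is the duality criterion of [1, Proposition 4.1]; see also [7, Lemma 2]. We shorten its proof with the complex Riesz product of Salem and Zygmund [13]. This removes the uniform boundedness principle, the $L_1$ Khintchine inequality and the second Köthe dual from that step.
- Lemma 3 contains the Rodin–Semenov theorem, proved by their central limit argument. It also gives the last assertion of Theorem 1 without the symmetric kernel.

Beyond basic measure theory and the textbook facts recalled here and in Section 2, the proof of Theorem 1 uses only the closed graph theorem and the central limit theorem for coin tossing. Section 5 derives the other theorem of [1] from the same lemmas.

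## 2. Conventions

We use the following standard facts (see [8, 10]). Norm convergence in a Banach function lattice implies convergence in measure, so inclusions between such lattices are continuous. A symmetric space satisfies $L_\infty\subset X\subset L_1$. Its dual $X'$ is symmetric and $X'''=X'$ isometrically, so $X'$ also satisfies (1). By Fatou's lemma,
$$\big\|\liminf|x_n|\big\|_{X''}\le\liminf\|x_n\|_{X''}.$$
Directly from the definitions, $X(w)'=X'(1/w)$, and (2) says that $w\in X$ and $1/w\in X'$. We set $\|x\|_E=\infty$ when $x\notin E$.

Let $B$ be the set of finitely supported sequences with $\|a\|_2\le1$. For a Banach function lattice $E$ put
$$K(E)=\sup_{a\in B}\|Ra\|_E .$$
If $K(E)<\infty$ and $a\in\ell_2$, the partial sums of $Ra$ are Cauchy in $E$. So the series converges in $E$, and $\|Ra\|_E\le K(E)\|a\|_2$. Conversely, $R(\ell_2)\subset E$ implies $K(E)<\infty$ by the closed graph theorem. Applying this to $X$ and $X(w)$ gives:
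$$\text{if }K(X)<\infty,\text{ then}\qquad w\in\mathcal M(X)\iff K(X(w))<\infty.\tag{3}$$

## 3. Three lemmas

**Lemma 1 (averaging the weight).** *Let $X$ be symmetric, $0\le w\in X$, and $a$ finitely supported. Then*
$$\|w\|_1\|Ra\|_X\le M:=\max_{\varepsilon_k=\pm1}\Big\|w\sum\varepsilon_ka_kr_k\Big\|_X.$$
*In particular, $\|w\|_1K(X)\le K(X(w))$ for every weight $w\in X$.*

*Proof.* We may take $w$ to be Borel. Let $t\oplus s$ be obtained by adding the binary digits of $t$ and $s$ modulo 2. Binary digits are independent fair bits, so $\oplus$ preserves Lebesgue measure in each variable. If $s$ is not a dyadic rational, then $r_k(t\oplus s)=r_k(t)r_k(s)$ for a.e. $t$.

Fix such an $s$ and put $F_s=w\sum r_k(s)a_kr_k$. Then $\|F_s\|_X\le M$ and
$$F_s(t\oplus s)=w(t\oplus s)\,Ra(t)\quad\text{for a.e. }t.$$
Since $X$ is symmetric, this function of $t$ also has norm at most $M$. If $\|y\|_{X'}\le1$, Tonelli's theorem therefore gives
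$$\|w\|_1\int|Ra\cdot y|=\int_0^1\!\!\int_0^1 w(t\oplus s)\,|Ra(t)\,y(t)|\,dt\,ds\le M.$$
Take the supremum over $y$ and use (1). ∎

**Lemma 2 (duality).** *Let $E$ be a Banach function lattice with $L_\infty\subset E\subset L_1$. Then $P$ is bounded in $E$ if and only if $K(E)$ and $K(E')$ are finite.*

*Proof.* Suppose both are finite, and let $f\in E$. For $a\in B$ we have
$$\sum a_kc_k(f)=\int f\,Ra\le K(E')\|f\|_E.$$
Hence $\|c(f)\|_2\le K(E')\|f\|_E$. So the series $Pf$ converges in $E$, and $\|Pf\|_E\le K(E)K(E')\|f\|_E$.

Conversely, suppose $P$ is bounded. For $a\in B$ put
$$h=\operatorname{Im}\prod_k(1+ia_kr_k).$$
Then $|h|\le\prod(1+a_k^2)^{1/2}\le\sqrt e<2$. On expanding, $h$ equals $Ra$ plus a linear combination of products of three or more distinct Rademacher functions. These products are orthogonal to every $r_k$, so $c(h)=a$. Therefore
$$\|Ra\|_E=\|Ph\|_E\le2\|P\|\,\|1\|_E.$$
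For $f\in E$ the series $Pf$ converges in $L_2$, so
$$\Big|\int f\,Ra\Big|=\Big|\sum c_k(f)c_k(h)\Big|=\Big|\int h\,Pf\Big|\le2\|1\|_{E'}\|P\|\,\|f\|_E.$$
Thus $K(E)\le2\|P\|\,\|1\|_E$ and $K(E')\le2\|P\|\,\|1\|_{E'}$. Both bounds are finite because $L_\infty\subset E\subset L_1$. ∎

The third lemma uses four classical estimates. With $S_n=n^{-1/2}(r_1+\dots+r_n)$, they are
$$\|vx\|_{X''}\le\|v^*x^*\|_{X''},\tag{4}$$
$$x^*\le\|x\|_\Psi\,L\quad\text{and}\quad\|L\|_\Psi\le2,\tag{5}$$
$$(Ra)^*\le\sqrt2\,L\qquad(a\in B),\tag{6}$$
$$L\le2+\liminf_n S_n^*.\tag{7}$$

*Proof of (4).* The Hardy–Littlewood inequality $\int|vxy|\le\int v^*x^*y^*$ is clear for indicator functions. It follows in general by integrating over level sets. Now use $\|y^*\|_{X'}=\|y\|_{X'}$.

*Proof of (5).* If $\int e^{x^2}\le2$, then $te^{x^*(t)^2}\le2<e$, so $x^*\le L$. Also $\int e^{L^2/4}=\frac43e^{1/4}<2$.

*Proof of (6).* We have $\int e^{\lambda Ra}=\prod\cosh(\lambda a_k)\le e^{\lambda^2/2}$. Markov's inequality gives $m\{|Ra|>\lambda\}\le2e^{-\lambda^2/2}$ for $\lambda>0$. For $\lambda=\sqrt2L(t)$ this bound is $2t/e<t$.

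*Proof of (7).* We may assume that $\lambda:=L(t)-2>0$. By the central limit theorem,
$$\lim_n m\{|S_n|>\lambda\}=\sqrt{\tfrac2\pi}\int_\lambda^\infty e^{-u^2/2}\,du\ge\sqrt{\tfrac2\pi}\,e^{-(\lambda+1)^2/2}>e^{1-(\lambda+2)^2}=t.$$
Hence $S_n^*(t)\ge\lambda$ for all large $n$.

**Lemma 3.** *Let $X$ be symmetric and let $w\in X$ be a weight. Then*
$$w^*L\in X''\ \Longrightarrow\ G\subset X(w)\ \Longrightarrow\ K(X(w))<\infty.$$
*For $w=1$ the three conditions are equivalent.*

*Proof.* Suppose $w^*L\in X''$. For bounded $x$ we have $wx\in X$, so (1), (4) and (5) give
$$\|x\|_{X(w)}=\|wx\|_{X''}\le\|w^*L\|_{X''}\|x\|_\Psi.$$
Since $L_\infty$ is dense in $G$ and $X(w)$ is complete, $G\subset X(w)$.

By (5) and (6), $K(G)\le2\sqrt2$. This gives the second implication.

Finally, if $K(X)<\infty$, then (7) and Fatou's lemma give $\|L\|_{X''}\le2\|1\|_X+K(X)<\infty$. ∎

## 4. Proof of Theorem 1

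By Lemma 2, $P$ is bounded in $X(w)$ if and only if
$$K(X(w))<\infty\quad\text{and}\quad K(X'(1/w))<\infty.\tag{8}$$
The inclusions $X\subset G'$ and $G\subset X'$ are equivalent, since both say that $xg\in L_1$ for all $x\in X$ and $g\in G$. So, by Lemma 3, $G\subset X\subset G'$ holds if and only if
$$K(X)<\infty\quad\text{and}\quad K(X')<\infty.\tag{9}$$

Lemma 1, applied to $(X,w)$ and $(X',1/w)$, shows that (8) implies (9). When (9) holds, (3) shows that (8) is equivalent to $w\in\mathcal M(X)$ and $1/w\in\mathcal M(X')$. This proves the characterization.

If $w^*L\in X''$ and $(1/w)^*L\in X'=(X')''$, then Lemma 3, applied to the same two pairs, gives (8). This proves the last assertion. ∎

**Remark.** Taking $w=\chi_D$ in Lemma 1 gives a quantitative form of [1, Proposition 3.1]. If $m(D)>0$ and $\|\chi_DRa\|_X\le C\|a\|_2$ for all $a$, then $K(X)\le C/m(D)$, and hence $G\subset X$. The constant in Lemma 1 is optimal, since equality holds for constant $w$.

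## 5. The companion theorem

This section is not needed for Theorem 1. It recovers [1, Theorem 3.1], again without the results of [2, 4, 5]. The *symmetric kernel* $\operatorname{Sym}(X)$ is the set of $f$ such that every $v$ with $v^*=f^*$ lies in $\mathcal M(X)$. Its description by the condition $f^*L\in X''$ is due to Astashkin and Curbera [5]. We prove the case we need.

**Theorem 2.** *Let $X$ be symmetric and let $w$ be a weight satisfying (2).*

*(i) The sequence $(r_k)$ is equivalent in $X(w)$ to the unit vector basis of $\ell_2$ if and only if $G\subset X$ and $w\in\mathcal M(X)$.*

*(ii) If $G\subset X$, then*
$$G\subset X(w)\iff w^*L\in X''\iff w\in\operatorname{Sym}(X).$$

*Proof.* (i) Let $a\in B$ with $\|a\|_2=1$, and take $h$ as in Lemma 2. Then
$$1=\int h\,Ra\le2\|1/w\|_{X'}\|Ra\|_{X(w)}.$$
So the lower $\ell_2$ estimate always holds. The upper estimate is $K(X(w))<\infty$. By Lemma 1, Lemma 3 and (3), it is equivalent to the stated conditions.

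(ii) By Lemma 3, $K(X)<\infty$, so (3) applies. Let $V$ be the set of $v\ge0$ with $v^*=w^*$. Each $v\in V$ is a weight belonging to $X$.

If $w^*L\in X''$, then Lemma 3 and (3) give $G\subset X(v)$ and $v\in\mathcal M(X)$ for all $v\in V$. Thus $G\subset X(w)$ and $w\in\operatorname{Sym}(X)$.

For the two converses we use Ryff's theorem [8, Chapter 2, Theorem 7.5]: every measurable real function $x$ on $[0,1]$ satisfies $|x|=x^*\circ\sigma$ a.e. for some measure-preserving map $\sigma$ of $[0,1]$.

Suppose $G\subset X(w)$, with inclusion norm $C$. Write $w=w^*\circ\sigma$. By (5),
$$\|w^*\min(L,n)\|_X=\|\min(L,n)\circ\sigma\|_{X(w)}\le2C.$$
Fatou's lemma gives $w^*L\in X''$.

Suppose $w\in\operatorname{Sym}(X)$. By (3), each $v\in V$ defines a bounded operator $T_v:\ell_2\to X$ by $T_va=v\,Ra$. Given $a\in\ell_2$, write $|Ra|=(Ra)^*\circ\sigma$ and put $u=w^*\circ\sigma\in V$. By (1) and (4),
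$$\sup_{v\in V}\|T_va\|_X\le\|w^*(Ra)^*\|_{X''}=\|T_ua\|_X<\infty.\tag{10}$$
The uniform boundedness principle gives $A:=\sup_{v\in V}\|T_v\|<\infty$. The equality in (10) then gives $\|w^*S_n^*\|_{X''}\le A$ for every $n$. By (7) and Fatou's lemma, $\|w^*L\|_{X''}\le2\|w\|_X+A<\infty$. ∎
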